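\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Short proofs of Borel duality and Borel Zippin.]{Short proofs of the Borel duality theorem and of the Borel version of Zippin's theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga proved that, on a Borel class of Banach spaces with separable dual, one can choose in a Borel way both an isometric copy of the dual, together with the duality pairing, and an embedding into one fixed space with a shrinking basis. We give short proofs of both theorems. They use no coding of dual balls, no boundedness theorem for coanalytic ranks and no interpolation spaces. Zippin's theorem is not assumed, and the embeddings we obtain are isometric.
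\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns two constructions that are available for a Banach space $X$ with separable dual: passing to $X^*$, and embedding $X$ into a space with a shrinking basis. Let $\SB$ be the standard Borel space of closed subspaces of $C(\Delta)$, where $\Delta$ is the Cantor set, and let $\SD$ consist of those with separable dual. B. M. Braga showed that both constructions can be carried out by Borel functions on any Borel subset of $\SD$ (see \cite{Br}, Theorems 1 and 5). Our purpose is to give simpler proofs of these two results. The first is the following.

\begin{theorem}\label{dual}\textbf{(Braga, 2015)}
For every Borel set $\B\subset\SD$ there are a Borel map $X\in\B\mapsto X^\bullet\in\SB$ and a Borel function $(X,x,g)\mapsto\langle g,x\rangle_X\in\R$, defined on
$$\A=\{(X,x,g)\in\B\times C(\Delta)\times C(\Delta)\mid x\in X,\ g\in X^\bullet\},$$
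such that, for all $X\in\B$,
\begin{enumerate}[(i)]
\item the form $\langle\cdot,\cdot\rangle_X$ is bilinear and norm continuous, and
\item $g\mapsto\langle g,\cdot\rangle_X$ is a linear isometry of $X^\bullet$ onto $X^*$.
\end{enumerate}
\end{theorem}

The proof in \cite{Br} codes the balls of $X^*$ and $X^{**}$ inside $B_{\ell_\infty}$, and takes its hardest step from P. Dodos \cite{D}: a norm dense sequence in $B_{X^*}$ can be chosen in a Borel way. Dodos obtains this from a Borel derivative of Szlenk type, the theorem that such derivatives give coanalytic ranks, the boundedness theorem, and the Arsenin--Kunugui uniformization theorem.

We work instead with the evaluations at points of $\Delta$, which come with $X$ for free, and we prove the selection result that we need (Lemma \ref{dense}). As in \cite{D}, small open pieces are removed one after another. The difference is that we always remove the \emph{first} piece available. The resulting order on the pieces is then the only linear order that satisfies a certain Borel condition (Lemma \ref{order}), and a function with Borel graph is Borel. After that, a nearest point map in $\ell_2$ places $X^*$ inside $C(\Delta)$.

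The second result parametrizes the theorem of M. Zippin \cite{Z} that every space with separable dual embeds into a space with a shrinking basis. In \cite{Br} it is stated with $10$-embeddings. Our proof gives isometries.

\begin{theorem}\label{zippin}
Let $\B\subset\SD$ be Borel, and put $\E=\{(X,x)\in\B\times C(\Delta)\mid x\in X\}$. There are a space $Z\in\SD$ with a monotone shrinking basis and a Borel map $\psi:\E\to Z$ such that $\psi_X=\psi(X,\cdot)$ is a linear isometric embedding of $X$ into $Z$, for all $X\in\B$. Moreover, $\Psi(X)=\psi_X(X)$ defines a Borel map $\Psi:\B\to\SB(Z)$.
\end{theorem}

Without the Borel maps, the existence of $Z$ is due to Dodos and V. Ferenczi \cite{DF} for isomorphic embeddings, and to O. Kurka \cite{K1} for isometric ones. Those results are stated for analytic subsets of $\SD$. As $\SD$ is coanalytic, Lusin's separation theorem puts such a set inside a Borel subset of $\SD$, so they follow from Theorem \ref{zippin}.

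The argument in \cite{Br} starts from B. Bossard's parametrization \cite{Bo} of the proof of Zippin's theorem by Ghoussoub, Maurey and Schachermayer \cite{GMS}, which uses the interpolation method of \cite{DFJP}. It then moves the resulting bases into Pe{\l}czy\'nski's universal space and forms an $\ell_2$-Baire sum, following Argyros and Dodos \cite{AD}. We replace the interpolation space, the universal space and the Baire sum by one explicit norm, a weighted supremum of sums over the segments of a tree. For a different proof of Zippin's theorem for a single space, see \cite{S}.

Several of the ideas below are borrowed. The recursion in Lemma \ref{order} is that of Zermelo's proof of the well-ordering theorem \cite{Ze}, and describing a monotone induction by the order of its stages is in the spirit of stage comparison \cite{M}. A general lemma that realizes Borel families of norms in $\SB$ is in \cite{K2}, Lemma 2.4; we give a direct argument because we also need the pairing. The points of Lemma \ref{points}, and the expansion of a function along them, come from \cite{GMS}, and we produce these points by the classical Kadec--Klee renorming device (cf. \cite{DJ}). Gluing spaces along a tree whose branches code them is the idea of \cite{AD}. None of the results of these papers is used in our proofs.

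\section{Notation.}

All spaces are real, $B_X$ is the closed unit ball of $X$, and $\N=\{1,2,\dots\}$. We identify subsets of $\N$ with points of $2^\N$. The Borel structure of $\SB$ is generated by the sets $\{X\mid X\cap U\neq\emptyset\}$, for $U\subset C(\Delta)$ open, and $\SB(Z)=\{X\in\SB\mid X\subset Z\}$. The relation $x\in X$ is Borel in $\SB\times C(\Delta)$. Beyond this, we use three textbook facts of descriptive set theory.

\begin{enumerate}[(F1)]
\item There are Borel maps $d_n:\SB\to C(\Delta)$ such that $(d_n(X))_n$ is a dense sequence in $B_X$, for all $X$. (Take the selectors of \cite{Ke}, Theorem 12.13, and replace each value $x$ by $x/\max\{1,\|x\|\}$.)
\item A function between standard Borel spaces is Borel if its graph is Borel (\cite{Ke}, Theorem 14.12).
\item Every Borel subset of a Polish space is the image of a closed subset of $\N^\N$ under a continuous bijection (\cite{Ke}, Theorem 13.7).
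\end{enumerate}

A \emph{tree} is a countably infinite partially ordered set $(T,\preceq)$ with a least element, the root, in which the predecessors of each node form a finite chain. The \emph{level} $|t|$ is the number of strict predecessors of $t$, and $t^-$ is the last of them. A \emph{branch} is an infinite maximal chain. A \emph{segment} is a nonempty chain $I$ such that $r\in I$ whenever $s\preceq r\preceq t$ with $s,t\in I$. We write $\ell(I)$ for the level of the lowest node of $I$. For $t$ in the binary tree $2^{<\N}$, the \emph{cylinder} $\Delta_t$ is the set of all $\sigma\in\Delta=2^\N$ that extend $t$, and $\sigma|n$ denotes the first $n$ digits of $\sigma$.

For $X\in\SB$ and $\sigma\in\Delta$, let $\delta^X_\sigma\in B_{X^*}$ be the functional $x\mapsto x(\sigma)$, and let
$$\rho_X(\sigma,\tau)=\|\delta^X_\sigma-\delta^X_\tau\|_{X^*}=\sup_n|d_n(X)(\sigma)-d_n(X)(\tau)|.$$
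This is a pseudometric on $\Delta$, bounded by $2$, and it is separable if $X\in\SD$. The last expression shows that it is Borel in $(X,\sigma,\tau)$ and lower semicontinuous in $(\sigma,\tau)$. In particular, closed $\rho_X$-balls are closed in $\Delta$. Topological terms refer to the usual topology of $\Delta$ unless $\rho_X$ is mentioned.

From now on, $\B$ is a fixed nonempty Borel subset of $\SD$.

\section{The duality theorem.}

We begin with a combinatorial lemma. If $\lhd$ is a strict linear order on $\N$, write $\pr_\lhd(n)=\{m\mid m\lhd n\}$. Note that $\lhd$ is not assumed to be well founded in the statement below. This is what will make the condition on it Borel.

\begin{lemma}\label{order}
Let $\Gamma:2^\N\to2^\N$ be monotone with respect to inclusion, and assume that $\Gamma(A)\setminus A\neq\emptyset$ whenever $A\neq\N$. For such $A$, let $\nu(A)=\min(\Gamma(A)\setminus A)$. Then exactly one strict linear order $\lhd$ on $\N$ satisfies
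\begin{equation}\label{greedy}
n=\nu(\pr_\lhd(n))\quad\text{for all }n\in\N,
\end{equation}
and it is a well-order.
\end{lemma}

\begin{proof}
By transfinite recursion, let $A_\alpha=\{n_\beta\mid\beta<\alpha\}$ and $n_\alpha=\nu(A_\alpha)$, for as long as $A_\alpha\neq\N$. This lists $\N$ without repetitions, and the order of the list is a well-order that satisfies \eqref{greedy}.

Now let $\lhd$ be any linear order that satisfies \eqref{greedy}. We show by induction that $\pr_\lhd(n_\alpha)=A_\alpha$. If this holds for all $\beta<\alpha$, then $A_\alpha$ is an initial segment of $\lhd$. Consider any $m\notin A_\alpha$ with $m\unlhd n_\alpha$. We have $A_\alpha\subset\pr_\lhd(m)$, so monotonicity gives
$$n_\alpha\in\Gamma(\pr_\lhd(m))\setminus\pr_\lhd(m).$$
Hence $m=\nu(\pr_\lhd(m))\leqslant n_\alpha$ in the usual order of $\N$. So there are only finitely many such $m$, and $n_\alpha$ is one of them. The $\lhd$-least one, $m_0$, satisfies $\pr_\lhd(m_0)=A_\alpha$. Therefore $m_0=\nu(A_\alpha)=n_\alpha$.
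\end{proof}

The next lemma is our substitute for the selection theorem of \cite{D}. Both main theorems depend on it.

\begin{lemma}\label{dense}
There are Borel maps $q_j:\B\to\Delta$, $j\in\N$, such that, for every $X\in\B$ and every cylinder $V$, the set $\{q_j(X)\mid j\in\N\}\cap V$ is $\rho_X$-dense in $V$.
\end{lemma}

\begin{proof}
Enumerate the cylinders as $(V_n)_{n\in\N}$, and let $F(A)=\Delta\setminus\bigcup_{m\in A}V_m$, for $A\subset\N$. By compactness, the set of $A$ for which $F(A)$ meets $V_i$ is closed in $2^\N$. For these $A$, let $s_i(A)$ be the lexicographically least point of $F(A)\cap V_i$, and for all other $A$ let $s_i(A)=(0,0,\dots)$. The maps $s_i$ are Borel, since each digit of $s_i(A)$ is determined by which of finitely many cylinders meet $F(A)$.

Fix $\eps>0$. With the convention that $\emptyset$ has diameter $0$, let
$$\Gamma_X(A)=\{n\mid F(A)\cap V_n\text{ has $\rho_X$-diameter at most }\eps\}.$$
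By lower semicontinuity, $n\in\Gamma_X(A)$ if and only if $\rho_X(s_i(A),s_j(A))\leqslant\eps$ for all $V_i,V_j\subset V_n$ that meet $F(A)$. So $(X,A)\mapsto\Gamma_X(A)$ is Borel.

Each $\Gamma_X$ is monotone. Let $A\neq\N$. If $F(A)=\emptyset$, then $\Gamma_X(A)=\N$. Otherwise, cover $F(A)$ by countably many closed $\rho_X$-balls of radius $\eps/2$. By Baire's theorem, one of them contains a nonempty set of the form $F(A)\cap V_n$, and then $n\in\Gamma_X(A)\setminus A$. Thus Lemma \ref{order} applies to $\Gamma_X$, and gives a well-order $\lhd_X$.

The pairs $(X,\lhd)\in\B\times2^{\N\times\N}$ such that $\lhd$ is a linear order satisfying \eqref{greedy} for $\Gamma_X$ form a Borel set. By uniqueness, this set is the graph of $X\mapsto{\lhd_X}$. So this map is Borel by (F2), and so are the maps
\begin{equation}\label{selectors}
X\mapsto s_i(\pr_{\lhd_X}(n)),\qquad i,n\in\N.
\end{equation}

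Let $X\in\B$, let $V$ be a cylinder, and let $\sigma\in V$. Take the $\lhd_X$-least $n$ with $\sigma\in V_n$, and put $A=\pr_{\lhd_X}(n)$. Then $\sigma\in F(A)\cap V_n$, and this set has $\rho_X$-diameter at most $\eps$ by \eqref{greedy}. If $V_i=V\cap V_n$, it follows that $s_i(A)\in V$ and $\rho_X(s_i(A),\sigma)\leqslant\eps$. So we may let $(q_j)$ enumerate the maps \eqref{selectors} obtained for $\eps=1,\frac12,\frac13,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Let $f_j^X=\delta^X_{q_j(X)}$. These functionals span a dense subspace of $X^*$. Indeed, represent $f\in X^*$ by a finite signed measure $\mu$ on $\Delta$. Given $\eps>0$, Lemma \ref{dense} lets us partition $\Delta$ into Borel sets $D_j$, possibly empty, with $D_j$ inside the closed $\rho_X$-ball of radius $\eps$ around $q_j(X)$. Then $\|f-\sum_j\mu(D_j)f_j^X\|\leqslant\eps\|\mu\|$.

Next we copy $(f_j^X)_j$ into $C(\Delta)$. Fix a continuous map $H$ of $\Delta$ onto the compact set $Q=\{y\in\ell_2\mid |y_j|\leqslant2^{-j}\text{ for all }j\}$. Define $L_X:X\to\ell_2$ by $L_Xx=(2^{-j}f_j^X(x))_j$. The closure $C_X$ of $L_X(B_X)$ is a convex subset of $Q$. Let $r_X:\ell_2\to C_X$ be the nearest point map, which is continuous, and define $g_j^X\in C(\Delta)$ by
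$$g_j^X(\sigma)=2^j\big(r_X(H(\sigma))\big)_j.$$
As $r_X\circ H$ maps $\Delta$ onto $C_X$, we have, for all finitely supported real sequences $(c_j)$,
$$\Big\|\sum_jc_jg_j^X\Big\|=\sup_{y\in C_X}\Big|\sum_jc_j2^jy_j\Big|=\sup_{x\in B_X}\Big|\sum_jc_jf_j^X(x)\Big|=\Big\|\sum_jc_jf_j^X\Big\|.$$
So $g_j^X\mapsto f_j^X$ extends to a linear isometry $U_X$ of $X^\bullet=\overline{\mathrm{span}}\{g_j^X\mid j\in\N\}$ onto $X^*$. Setting $\langle g,x\rangle_X=(U_Xg)(x)$, we get (i) and (ii).

It remains to check that everything is Borel. Fix $y\in\ell_2$. The points $y_n(X)=L_Xd_n(X)$ are Borel functions of $X$ and are dense in $C_X$. Let $n_k$ be the least $n$ with $\|y-y_n(X)\|<\inf_m\|y-y_m(X)\|+1/k$. In a closed convex subset of a Hilbert space, every minimizing sequence converges to the nearest point. So $r_X(y)=\lim_ky_{n_k}(X)$ is Borel in $X$. Hence $X\mapsto g_j^X(\sigma)$ is Borel for each $\sigma$. As the norm of $C(\Delta)$ is a supremum over countably many points, $X\mapsto g_j^X\in C(\Delta)$ is Borel.

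Enumerate the finitely supported rational sequences, and let $G_n^X$ and $F_n^X$ be the combinations of $(g_j^X)_j$ and of $(f_j^X)_j$ with the $n$-th sequence of coefficients. The space $X^\bullet$ meets an open set if and only if some $G_n^X$ belongs to it. So $X\mapsto X^\bullet$ is Borel, and $\A$ is a Borel set. Finally, for $(X,x,g)\in\A$, let $m_k$ be the least $n$ with $\|g-G_n^X\|<1/k$. Then $\langle g,x\rangle_X=\lim_kF_{m_k}^X(x)$, which is Borel in $(X,x,g)$.
\end{proof}

\section{The Borel version of Zippin's theorem.}

A \emph{weight} on a tree $T$ is a function $w$ from the finite segments of $T$ to $\N$ such that
\begin{enumerate}[(W1)]
\item $w(I)\leqslant w(J)$ whenever $J\subset I$, and
\item $w(I_n)\to\infty$ whenever the $I_n$ lie in one branch and $\ell(I_n)\to\infty$.
\end{enumerate}
We first attach a weight on the binary tree to each $X\in\B$. We then show that every weight defines a space with a shrinking basis, and we merge the weights of all $X\in\B$ into one.

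\subsection{A weight for each space in $\B$.}

\begin{lemma}\label{points}
There are Borel maps $p_t:\B\to\Delta_t$, $t\in2^{<\N}$, such that $\rho_X(p_{\sigma|n}(X),\sigma)\to0$, for all $X\in\B$ and all $\sigma\in\Delta$.
\end{lemma}

\begin{proof}
We omit $X$ from the notation. With $(q_j)$ as in Lemma \ref{dense}, let
$$h(\sigma)=\sum_{j\in\N}2^{-j}\rho(\sigma,q_j).$$
As $h$ is $\rho$-Lipschitz, its infimum on $\Delta_t$ equals $m_t=\inf\{h(q_j)\mid q_j\in\Delta_t\}$. Let $p_t$ be the first $q_j\in\Delta_t$ with $h(q_j)<m_t+2^{-|t|}$. This choice is Borel in $X$.

Fix $\sigma$ and write $\tau_n=p_{\sigma|n}$. Then $\tau_n\to\sigma$ and $\limsup_nh(\tau_n)\leqslant h(\sigma)$. For each $j$, the function $h_j=h-2^{-j}\rho(\cdot,q_j)$ is a sum of nonnegative lower semicontinuous functions, so $\liminf_nh_j(\tau_n)\geqslant h_j(\sigma)$. Subtracting, we get $\limsup_n\rho(\tau_n,q_j)\leqslant\rho(\sigma,q_j)$. Therefore $\limsup_n\rho(\tau_n,\sigma)\leqslant2\rho(\sigma,q_j)$ for all $j$, and the right side can be made arbitrarily small.
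\end{proof}

For $X\in\B$, define functionals in $X^*$ by
$$a^X_\emptyset=\delta^X_{p_\emptyset(X)}\qquad\text{and}\qquad a^X_t=\delta^X_{p_t(X)}-\delta^X_{p_{t^-}(X)}\quad(t\neq\emptyset).$$
For a finite segment $J$ of $2^{<\N}$, let $a^X_J=\sum_{t\in J}a^X_t$. The sum telescopes: if $s$ and $t$ are the lowest and highest nodes of $J$, then
\begin{equation}\label{telescope}
a^X_J(x)=\begin{cases}x(p_t(X))&\text{if }s=\emptyset,\\ x(p_t(X))-x(p_{s^-}(X))&\text{otherwise.}\end{cases}
\end{equation}
In particular $\|a_J^X\|\leqslant2$. So, for each finite segment $I$, there is a largest integer $w_X(I)\in\{1,\dots,\ell(I)+1\}$ such that
\begin{equation}\label{weight}
w_X(I)^2\,\|a^X_J\|\leqslant2\quad\text{for all segments }J\subset I.
\end{equation}
Property (W1) is immediate. By Lemma \ref{points}, the functionals $\delta^X_{p_t(X)}$ converge in norm along every branch, so (W2) follows from \eqref{telescope}. Thus $w_X$ is a weight. As $\|a^X_J\|=\sup_n|a^X_J(d_n(X))|$, each map $X\mapsto w_X(I)$ is Borel.

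\subsection{One space with a shrinking basis for all of $\B$.}

Let $w$ be a weight on a tree $T$, and let $(e_u)_{u\in T}$ be the unit vectors of $c_{00}(T)$. For a finite segment $I$, write $I^*(z)=\sum_{u\in I}z(u)$. We define $Z(T,w)$ as the completion of $c_{00}(T)$ under the norm
$$\|z\|=\max\Big\{\sup_{\ell(I)=0}|I^*(z)|,\ \tfrac12\sup_Iw(I)|I^*(z)|\Big\},$$
where $I$ ranges over the finite segments. The norm is finite because $w(I)\leqslant w(\{u\})$ whenever $u\in I$. Enumerate $T$ in such a way that each node comes after its predecessors.

\begin{lemma}\label{shrinking}
In this order, $(e_u)_{u\in T}$ is a monotone shrinking basis of $Z(T,w)$.
\end{lemma}

\begin{proof}
Let $R$ consist of the first $n$ nodes. For a segment $I$, the set $I\cap R$ is either empty or a segment with the same lowest node. By (W1), restriction to $R$ does not increase the norm. So $(e_u)$ is a monotone basis.

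A basis is shrinking if and only if its bounded block sequences are weakly null (\cite{AK}, Section 3.2). Let $(z_n)$ be a block sequence in the unit ball. Let $K$ be the weak$^*$ closure of the set of functionals $I^*$, for $\ell(I)=0$, and $\frac12w(I)I^*$, for all $I$. Then $K$ is compact and metrizable, and $Z(T,w)$ sits isometrically in $C(K)$. By the Riesz representation theorem and dominated convergence, it is enough to show that $f(z_n)\to0$ for each nonzero $f\in K$.

Write $f$ as the weak$^*$ limit of a sequence $\lambda_iI_i^*$, and pick $u$ with $\lambda=f(e_u)\neq0$. Then $u\in I_i$ for large $i$, and $\lambda_i\to\lambda$. Hence the indicator functions of the $I_i$ converge pointwise. Their limit is the indicator of a segment $I$, possibly infinite, and $f(e_v)=\lambda1_I(v)$ for all $v\in T$.

If $I$ misses $\supp z_n$, then $f(z_n)=0$. When $I$ is finite, this is the case for all large $n$. So assume that $I$ is infinite, hence contained in a branch. For those $n$ for which $I$ meets $\supp z_n$, let $J_n\subset I$ be the smallest segment containing $I\cap\supp z_n$. Then
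$$|f(z_n)|=|\lambda J_n^*(z_n)|\leqslant\frac{2|\lambda|}{w(J_n)}.$$
The supports are disjoint and $I$ has at most one node on each level, so $\ell(J_n)\to\infty$. By (W2), $f(z_n)\to0$.
\end{proof}

\begin{lemma}\label{merge}
There are a tree $T$, a weight $w$ on $T$, and maps $\iota_X:2^{<\N}\to T$, for $X\in\B$, such that
\begin{enumerate}[(i)]
\item $\iota_X$ is an order isomorphism onto a downward closed subset of $T$,
\item $w(\iota_X(I))=w_X(I)$ for every finite segment $I$ of $2^{<\N}$, and
\item $X\mapsto\iota_X(t)$ is Borel for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\SB$ a Polish topology that generates its Borel sets, and apply (F3) to the graph of the Borel map $X\in\B\mapsto(w_X(I))_I$. We get a closed set $M\subset\N^\N$ and a bijection $\pi:\B\to M$, Borel by (F2), such that each $w_X(I)$ is a continuous function of $\pi(X)$.

For $n\geqslant0$, let $[X]_n$ be the set of all $Y\in\B$ such that $\pi(Y)|n=\pi(X)|n$, and $w_Y(I)=w_X(I)$ for the finitely many segments $I$ whose nodes have level at most $n$. These sets form countable Borel partitions of $\B$, each refining the previous one. Also $[X]_0=\B$, since $w_X(\{\emptyset\})=1$. Let
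$$\iota_X(t)=(t,[X]_{|t|})\qquad\text{and}\qquad T=\{\iota_X(t)\mid X\in\B,\ t\in2^{<\N}\},$$
where $(s,C)\preceq(t,D)$ means that $s\preceq t$ and $C\supset D$. Then $T$ is a tree, and (i) and (iii) hold. Every finite segment of $T$ has the form $\iota_X(I)$, and its highest node determines $w_X(I)$. So we may take (ii) as the definition of $w$, and (W1) holds.

For (W2), it suffices to show that each branch of $T$ lies in the range of a single $\iota_X$. A branch has the form $\{(\sigma|n,[X_n]_n)\mid n\geqslant0\}$, where $X_m\in[X_n]_n$ for $m\geqslant n$. So $\pi(X_m)$ converges, and since $M$ is closed, its limit is $\pi(X)$ for some $X\in\B$. By continuity, for each $I$ we have $w_{X_m}(I)=w_X(I)$ for all large $m$. Hence, for each $n$ and all large $m$, $[X]_n=[X_m]_n=[X_n]_n$. The branch is therefore $\{\iota_X(\sigma|n)\mid n\geqslant0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zippin}]
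Let $Z=Z(T,w)$, where $T$ and $w$ are given by Lemma \ref{merge}. By Lemma \ref{shrinking}, $Z$ has a monotone shrinking basis. Identifying $Z$ with an isometric copy in $C(\Delta)$, we have $Z\in\SD$. Fix $(X,x)\in\E$, and for $0\leqslant n\leqslant m$ let
$$z_{n,m}=\sum_{n\leqslant|t|\leqslant m}a^X_t(x)\,e_{\iota_X(t)}.$$
Let $I$ be a finite segment of $T$, and let $J=\{t\mid n\leqslant|t|\leqslant m,\ \iota_X(t)\in I\}$. If $J$ is empty, then $I^*(z_{n,m})=0$. Otherwise $J$ is a segment, $I^*(z_{n,m})=a^X_J(x)$, and $w(I)\leqslant w(\iota_X(J))=w_X(J)$. In both cases, \eqref{weight} gives
\begin{equation}\label{key}
w(I)^2\,|I^*(z_{n,m})|\leqslant2\|x\|.
\end{equation}

Take first $n=0$. By \eqref{telescope}, the values of $I^*(z_{0,m})$ for $\ell(I)=0$ are exactly the numbers $x(p_t(X))$ with $|t|\leqslant m$. Together with \eqref{key} and $w\geqslant1$, this shows that
\begin{equation}\label{norm}
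\max_{|t|\leqslant m}|x(p_t(X))|\leqslant\|z_{0,m}\|\leqslant\|x\|.
\end{equation}

Now take $n\geqslant1$, and let $\eta_n$ be the largest oscillation of $x$ on a cylinder of level $n-1$. By uniform continuity, $\eta_n\to0$. If $J\neq\emptyset$, the two points in \eqref{telescope} lie in one such cylinder. So $|I^*(z_{n,m})|\leqslant\eta_n$ for every $I$. Multiplying this by \eqref{key} and taking square roots, we obtain
$$\|z_{n,m}\|\leqslant\sup_Iw(I)|I^*(z_{n,m})|\leqslant(2\|x\|\eta_n)^{1/2}.$$
Hence the limit $\psi(X,x)=\lim_mz_{0,m}$ exists in $Z$. It is linear in $x$. The points $p_t(X)$ are dense in $\Delta$, so \eqref{norm} gives $\|\psi(X,x)\|=\|x\|$.

Each $z_{0,m}$ is a Borel function of $(X,x)$, by Lemma \ref{points} and Lemma \ref{merge}(iii). So $\psi$ is Borel. Finally, the closed subspace $\Psi(X)=\psi_X(X)$ meets an open set $U$ if and only if $\psi(X,k\,d_n(X))\in U$ for some $k,n\in\N$. So $\Psi$ is Borel as well.
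\end{proof}

\end{document}
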